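\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\M}{\mathfrak{M}_{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Up}{\Upsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Type $A$ and type $G$ distributions]{Type $A$ and Type $G$ Distributions:\\
A Short Proof of the Mapping Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maejima, P\'erez-Abreu and Sato proved that the stochastic integral mappings with
integrands $\cos(\pi t/2)$ and $(\log t^{-1})^{1/2}$ are one-to-one, that the range
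of the first is the class of type $A$ distributions on $\Rd$, and that the second
carries this class onto the generalized type $G$ distributions. A short proof is
given, in which everything is deduced from one bijection: multiplication of jumps
by a half-normal variable. No fractional integrals are used, and one elementary
inequality settles the integrability of all the L\'evy measures involved. The
inclusion of the Jurek class is obtained in the same way from Archimedes' theorem
on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

We write $I(\Rd)$ for the set of infinitely divisible laws on $\Rd$, and identify
$\mu\in I(\Rd)$ with the triplet $(\Sigma,\nu,\gamma)$ in
\[
\log\widehat{\mu}(z)=-\tfrac12\langle\Sigma z,z\rangle+\mathrm{i}\langle\gamma,z\rangle
+\int\Big(\e^{\mathrm{i}\langle x,z\rangle}-1
-\frac{\mathrm{i}\langle x,z\rangle}{1+|x|^{2}}\Big)\nu(\dd x).
\]
Put $\Rd_{0}=\Rd\setminus\{0\}$. For $k=1,2$, let $\M^{k}$ consist of the measures
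$\nu$ on $\Rd_{0}$ with $\int(1\wedge|x|^{k})\nu(\dd x)<\infty$. Thus $\M=\M^{2}$ is
the set of L\'evy measures.

A \emph{polar decomposition} $(\lambda,\nu_{\xi})$ of a measure $\nu$ on $\Rd_0$ is a
representation
\[
\nu(B)=\int_{\mathbb{S}}\lambda(\dd\xi)\int_{(0,\infty)}1_{B}(r\xi)\,\nu_{\xi}(\dd r),
\]
where $\lambda$ is a measure on the unit sphere $\mathbb{S}$ and the measures
$\nu_{\xi}$ depend measurably on $\xi$. (We allow $\nu_\xi=0$; such directions can
always be removed from $\lambda$.) Let $\M^{G}$ be the set of L\'evy measures having
a polar decomposition $(\lambda,g_{\xi}(r^{2})\dd r)$, with $g_{\xi}(u)$ measurable
in $(\xi,u)$ and completely monotone in $u>0$. The laws with L\'evy measure in
$\M^{G}$ form the class $G(\Rd)$ of \emph{generalized type $G$ distributions} of
\cite{MS09}.

Maejima, P\'erez-Abreu and Sato \cite{MPS10} introduced the arcsine transformations
\begin{equation}\label{defA}
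\A_{k}(\nu)(B)=\int\nu(\dd x)\int_{0}^{|x|^{k/2}}
\frac{2}{\pi}\,(|x|^{k}-r^{2})^{-1/2}\,1_{B}\Big(r\frac{x}{|x|}\Big)\dd r,
\quad k=1,2.
\end{equation}
The domain of $\A_{k}$ consists of the measures $\nu$ on $\Rd_{0}$ for which
$\A_{k}(\nu)\in\M$. The two ranges coincide (see Section 2.2), and the laws with
L\'evy measure in this range form the class $A(\Rd)$ of \emph{type $A$
distributions}. In both classes $\Sigma$ and $\gamma$ are arbitrary.

For a square-integrable function $f$ on $(0,1)$, let
\[
\Phi_{f}(\mu)=\mathcal{L}\Big(\int_{0}^{1}f(t)\,\dd X_{t}^{(\mu)}\Big),
\qquad\mu\in I(\Rd),
\]
where $\mathcal{L}$ denotes the law and $X^{(\mu)}$ is a L\'evy process with
$\mathcal{L}(X_{1}^{(\mu)})=\mu$. The mappings with $f(t)=\cos(\pi t/2)$ and
$f(t)=(\log t^{-1})^{1/2}$ are called $\Phi_{\cos}$ and $\Psi_{-2,2}$. The main
result of \cite{MPS10} (Theorem 3.8 there, together with Theorem 3.2) is that both
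are one-to-one and that
\begin{equation}\label{main}
A(\Rd)=\Phi_{\cos}(I(\Rd)),\qquad G(\Rd)=\Psi_{-2,2}(A(\Rd)).
\end{equation}
For symmetric laws on the line, the second equality goes back to \cite{ABP10}.

The proof in \cite{MPS10}, and in the published version \cite{MPS12}, passes through
$\A_{1}$, the Goldie--Steutel--Bondesson class, an arcsine representation of
completely monotone functions, and an intertwining relation that was later
generalized in \cite{MPS13}. The shortest route that we can assemble from the
literature starts instead from Remark 3.9(b) of \cite{MPS10}, which proposes
$\Psi_{-2,2}\circ\Phi_{\cos}$ as a factorization of the mapping $\mathcal{G}$ of
\cite{MS09}. Besides the composition rule of \cite{BRT08,Ju18}, that route needs
three separate theorems. They are the description of the range of $\mathcal{G}$
\cite{MS09}, the injectivity of $\Psi_{-2,2}$ \cite{ALM09}, and the injectivity of
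$\A_{2}$, which is proved in \cite{MPS10,MPS12} by fractional integration of order
$1/2$ and the uniqueness theorem for polar decompositions.

In this paper we keep the idea of factorization, assume none of these theorems, and
simplify the argument in two ways. First, we invert only the product. The two
factors commute, so each inherits injectivity from it. This removes the inversion of
the arcsine kernel, and with it the fractional integrals and the uniqueness of polar
decompositions. Second, we compute with arbitrary measures. A preimage of a L\'evy
measure is then automatically a L\'evy measure, so the measures we construct need no
estimates of their own; compare Lemma 2.7 and the proof of Theorem 2.12 in
\cite{MPS10}, or the proof of Theorem 3.3 in \cite{ALM09}. The results and the
individual devices are known, and the latter are credited in Remarks \ref{credit}
and \ref{credit2}. Our contribution is the shorter argument.

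Apart from general measure theory, we use three standard facts without proof. One is
Bernstein's theorem: the completely monotone functions on $(0,\infty)$ are exactly
the finite-valued Laplace transforms of measures on $[0,\infty)$. Another is that a
continuous function on $(0,\infty)$ is determined by its Laplace transform, when this
converges absolutely on $(0,\infty)$. The last is formula \eqref{triplet} for the
triplet of a stochastic integral.

Section 2 treats L\'evy measures, and Section 3.1 completes the proof of the main
theorem. Sections 3.2, 3.3 and 4 are not needed for it. They recover the remaining
theorems of \cite{MPS10}, on the Jurek class and on $\A_{1}$.

\section{Transformations of L\'evy measures by random multipliers}

\subsection{Definition and domain}

By a \emph{multiplier} we mean a random variable $Y>0$ with $\E Y^{2}<\infty$. For
any measure $\nu$ on $\Rd_{0}$, put
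$\Up_{Y}\nu(B)=\int\mathrm{P}(Yx\in B)\,\nu(\dd x)$. Equivalently,
\begin{equation}\label{ups}
\int\varphi\,\dd(\Up_{Y}\nu)=\int\E[\varphi(Yx)]\,\nu(\dd x)
\qquad\text{for all Borel }\varphi\geq0.
\end{equation}
For $\sigma$-finite $\nu$ we have $\Up_Y\nu(B)=\int\nu(u^{-1}B)\tau(\dd u)$ with
$\tau=\mathcal{L}(Y)$. This is the Upsilon transformation of \cite{BRT08} with
dilation measure $\tau$.

\begin{lem}\label{basic}
Let $Y$ and $Z$ be independent multipliers and $\nu$ any measure on $\Rd_{0}$.

{\rm(a)} $\Up_{Y}\Up_{Z}\nu=\Up_{YZ}\nu=\Up_{Z}\Up_{Y}\nu$.

{\rm(b)} For $k=1,2$, we have $\Up_{Y}\nu\in\M^{k}$ if and only if $\nu\in\M^{k}$.
\end{lem}

\begin{proof}
For (a), apply \eqref{ups} twice. For (b), take expectations in
\[
(1\wedge Y^{k})(1\wedge|x|^{k})\leq1\wedge|Yx|^{k}\leq(1\vee Y^{k})(1\wedge|x|^{k})
\]
and integrate with respect to $\nu$.
\end{proof}

\subsection{The arcsine multiplier as a factor of the half-normal one}

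Let $T$ and $T'$ be independent and uniform on $(0,1)$, and set
\[
\Theta=\pi T/2,\qquad C=\cos\Theta,\qquad R=(\log(1/T'))^{1/2},\qquad N=RC.
\]
The law of $(R,\Theta)$ is $4\pi^{-1}\e^{-r^{2}}r\,\dd r\,\dd\theta$. Hence the point
with these polar coordinates has density $4\pi^{-1}\e^{-u^{2}-v^{2}}$ on the positive
quadrant, and its first coordinate $N$ has the half-normal density
$2\pi^{-1/2}\e^{-u^{2}}$, $u>0$. This is the construction of Box and Muller
\cite{BM58}. By Lemma \ref{basic}(a),
\begin{equation}\label{factor}
\Up_{N}=\Up_{R}\Up_{C}=\Up_{C}\Up_{R}.
\end{equation}

Let $\nu^{(1/2)}$ be the image of $\nu$ under the homeomorphism
$x\mapsto|x|^{-1/2}x$ of $\Rd_{0}$. The map $\nu\mapsto\nu^{(1/2)}$ is a bijection on
measures and takes $\M^{1}$ onto $\M$. The substitution $r=|x|^{k/2}\cos\theta$ in
\eqref{defA} gives
\begin{equation}\label{ident}
\A_{2}(\nu)=\Up_{C}\nu,\qquad\A_{1}(\nu)=\Up_{C}(\nu^{(1/2)}).
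\end{equation}
By Lemma \ref{basic}(b), therefore, $\A_{k}$ has domain $\M^{k}$ and range
$\Up_{C}(\M)$ for $k=1,2$.

\subsection{Injectivity}

\begin{prop}\label{inj}
$\Up_{N}$, $\Up_{C}$ and $\Up_{R}$ are one-to-one on $\M$.
\end{prop}

\begin{proof}
By \eqref{factor}, each of $\Up_{C}\nu$ and $\Up_{R}\nu$ determines $\Up_{N}\nu$. So
it suffices to recover $\nu\in\M$ from $\Up_{N}\nu$. Let $\varphi\geq0$ be continuous
with compact support in $\Rd_{0}$, and put
\[
F(s)=\int\varphi(s^{1/2}x)\,\nu(\dd x),\qquad s>0.
\]
Since $\varphi(s^{1/2}x)\leq K(1+s)(1\wedge|x|^{2})$ for some constant $K$, the
function $F$ is continuous and $F(s)/(1+s)$ is bounded. For $t>0$, \eqref{ups} and
Tonelli's theorem give
\[
\int\varphi(t^{-1/2}x)\,\Up_{N}\nu(\dd x)=\E F(N^{2}/t)
=(t/\pi)^{1/2}\int_{0}^{\infty}\e^{-ts}s^{-1/2}F(s)\,\dd s.
\]
Thus $\Up_{N}\nu$ determines the Laplace transform of $s^{-1/2}F(s)$, and hence
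$F(1)=\int\varphi\,\dd\nu$. These integrals determine $\nu$.
\end{proof}

By \eqref{ident}, it follows that $\A_{1}$ and $\A_{2}$ are one-to-one.

\subsection{The range of $\Up_N$}

The main theorem needs only $\beta=2$ in the next statement. The case $\beta=1$ will
be used in Section 3.3.

\begin{prop}\label{range}
Let $\beta>0$ and let $Y$ have density $c\,\e^{-u^{\beta}}$ on $(0,\infty)$. Then
$\Up_{Y}(\M)$ is the set of L\'evy measures having a polar decomposition
$(\lambda,g_{\xi}(r^{\beta})\dd r)$ with $g_{\xi}(u)$ measurable in $(\xi,u)$ and
completely monotone in $u$. In particular, $\Up_{N}(\M)=\M^{G}$.
\end{prop}

\begin{proof}
The density of $sY$ is $c\,s^{-1}\e^{-r^{\beta}/s^{\beta}}$. So if a measure $\nu$
has a polar decomposition $(\lambda,\nu_{\xi})$ with each $\nu_{\xi}$
$\sigma$-finite, then by Tonelli's theorem $\Up_{Y}\nu$ has the polar decomposition
$(\lambda,g_{\xi}(r^{\beta})\dd r)$, where
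\begin{equation}\label{mix}
g_{\xi}(u)=c\int_{(0,\infty)}s^{-1}\e^{-u/s^{\beta}}\,\nu_{\xi}(\dd s),\qquad u>0.
\end{equation}

Let $\nu\in\M$, so that $\Up_Y\nu\in\M$. Disintegrating the finite measure
$(1\wedge|x|^{2})\nu(\dd x)$ with respect to $x/|x|$ gives a polar decomposition of
$\nu$ with $\int(1\wedge s^{2})\nu_{\xi}(\dd s)=1$ for all $\xi$. For fixed $u$, the
integrand in \eqref{mix} is at most a constant times $1\wedge s^{2}$. Hence $g_{\xi}$
is a finite-valued Laplace transform, and so is completely monotone. It is jointly
measurable, being measurable in $\xi$ and continuous in $u$.

Conversely, let $\widetilde{\nu}\in\M$ have a decomposition
$(\lambda,g_{\xi}(r^{\beta})\dd r)$ as in the statement. By Bernstein's theorem,
$g_{\xi}(u)=\int_{[0,\infty)}\e^{-uv}Q_{\xi}(\dd v)$. The integral
$\int h(v)\e^{-v}Q_{\xi}(\dd v)$ is measurable in $\xi$ when $h(v)=\e^{-nv}$,
$n=0,1,\dots$, since it then equals $g_{\xi}(n+1)$. These functions are closed under
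products and generate the Borel sets, so the monotone class theorem extends this to
all bounded Borel $h$. Thus $Q_{\xi}$ is measurable in $\xi$. Also
$Q_{\xi}(\{0\})=0$ for $\lambda$-a.e.\ $\xi$, because $g_{\xi}\geq Q_{\xi}(\{0\})$
and $\widetilde{\nu}(|x|>1)<\infty$.

Let $\nu_{\xi}$ be the image of the measure $c^{-1}v^{-1/\beta}Q_{\xi}(\dd v)$ on
$(0,\infty)$ under $v\mapsto v^{-1/\beta}$. It is $\sigma$-finite, and \eqref{mix}
holds for $\lambda$-a.e.\ $\xi$. So the measure $\nu$ with polar decomposition
$(\lambda,\nu_{\xi})$ satisfies $\Up_{Y}\nu=\widetilde{\nu}$. By Lemma
\ref{basic}(b), $\nu\in\M$.
\end{proof}

\begin{rem}\label{credit}
Lemma \ref{basic} belongs to the general theory of these transformations; see
\cite{BRT08}, \cite[Section 3.2]{Ju12} and \cite{Ju18}. The rescaling that produces a
Laplace transform in Proposition \ref{inj} is adapted from
\cite[Proposition 2.1]{ALM09}. There, following \cite{BMS06}, it is applied to
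cumulant functions for a family of mappings that contains $\Psi_{-2,2}$. The ranges
in Proposition \ref{range} were found in \cite{BMS06} for $\beta=1$ and in
\cite{MS09} for $\beta=2$, and the change of variable in the Bernstein measure is the
usual one, as in \cite[Theorem 3.3]{ALM09}. The mapping $\mathcal{G}$ of \cite{MS09}
has dilation measure $\e^{-u^{2}}\dd u$, which differs from $\mathcal{L}(N)$ by a
constant factor.
\end{rem}

\section{The classes $A(\Rd)$ and $G(\Rd)$}

\subsection{The mapping theorem}

Let $f>0$ be square-integrable on $(0,1)$, and put $Y=f(T)$. For every
$\mu\in I(\Rd)$, with triplet $(\Sigma,\nu,\gamma)$, the law $\Phi_{f}(\mu)$ is
defined and infinitely divisible, and its triplet is
\begin{equation}\label{triplet}
\big(\,\E[Y^{2}]\,\Sigma,\ \ \Up_{Y}\nu,\ \ \E[Y]\,\gamma+b_{Y}(\nu)\,\big),
\end{equation}
where
\[
b_{Y}(\nu)=\E\int Yx\Big(\frac{1}{1+|Yx|^{2}}-\frac{1}{1+|x|^{2}}\Big)\nu(\dd x)\in\Rd.
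\]
This is the general formula for deterministic integrands; see
\cite[Proposition 2.17, Corollary 2.19]{Sa06a} and \cite[Proposition 2.6]{Sa06b}.

\begin{thm}\label{mainthm}
For every $d\geq1$, the mappings $\Phi_{\cos}$ and $\Psi_{-2,2}$ are one-to-one on
$I(\Rd)$. Moreover, $A(\Rd)=\Phi_{\cos}(I(\Rd))$ and
\[
G(\Rd)=\Psi_{-2,2}(A(\Rd))=\Psi_{-2,2}(\Phi_{\cos}(I(\Rd))).
\]
\end{thm}

\begin{proof}
Since $\E Y$ and $\E Y^{2}$ are positive and finite, \eqref{triplet} shows that
$\Phi_{f}$ maps the laws with a given L\'evy measure $\nu$ bijectively onto the laws
with L\'evy measure $\Up_{Y}\nu$. It is therefore enough to check the assertions on
L\'evy measures. We have $Y=C$ for $\Phi_{\cos}$ and $Y=R$ for $\Psi_{-2,2}$, so both
mappings are one-to-one by Proposition \ref{inj}. By \eqref{ident}, the L\'evy
measures of $A(\Rd)$ form the set $\Up_{C}(\M)$, which gives the first equality.
Finally, \eqref{factor} and Proposition \ref{range} give
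\[
\Up_{R}(\Up_{C}(\M))=\Up_{N}(\M)=\M^{G}.\qedhere
\]
\end{proof}

\subsection{The Jurek class}

The Jurek class $U(\Rd)$ consists of the laws whose L\'evy measure has a polar
decomposition $(\lambda,\ell_{\xi}(r)\dd r)$ with $\ell_{\xi}(r)$ jointly measurable,
and nonincreasing and right-continuous in $r>0$. To compare it with $A(\Rd)$, we
replace the Gaussian point of Section 2.2 by a uniform point of the sphere.

\begin{thm}\label{jurek}
$U(\Rd)\subset A(\Rd)$.
\end{thm}

\begin{proof}
Let $V$ be uniform on $(0,1)$ and independent of $\Theta$, and put
$S=(1-V^{2})^{1/2}$. In terms of longitude $\theta$ and height $v$, the area element
of the unit sphere of $\mathbb{R}^{3}$ is $\dd\theta\,\dd v$ (Archimedes' theorem).
So $(S\cos\Theta,S\sin\Theta,V)$ is uniform on the positive octant of the sphere. By
symmetry its first and third coordinates have the same law, whence
$\Up_{V}=\Up_{C}\Up_{S}$.

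Let $\widetilde{\nu}\in\M$ have a decomposition $(\lambda,\ell_{\xi}(r)\dd r)$ as
above. Define measures $\sigma_\xi$ on $(0,\infty)$ by
$\sigma_{\xi}((a,b])=\ell_{\xi}(a)-\ell_{\xi}(b)$. They are measurable in $\xi$ by
the monotone class theorem. Since $\widetilde{\nu}(|x|>1)<\infty$, for
$\lambda$-a.e.\ $\xi$ we have $\ell_{\xi}(\infty)=0$, and so
$\ell_{\xi}(r)=\sigma_{\xi}((r,\infty))$. Let $\nu$ have the polar decomposition
$(\lambda,s\,\sigma_{\xi}(\dd s))$. As $sV$ has density $s^{-1}1_{(0,s)}(r)$, the
radial densities of $\Up_{V}\nu$ are $\sigma_{\xi}((r,\infty))$. Thus
$\widetilde{\nu}=\Up_{V}\nu=\Up_{C}(\Up_{S}\nu)$, and $\Up_{S}\nu\in\M$ by Lemma
\ref{basic}(b).
\end{proof}

\begin{rem}\label{credit2}
Writing a monotone density as a mixture of uniform ones is Khintchine's classical
device; for the class $U(\Rd)$ see \cite{Ju85}. The principle that a factorization
gives an inclusion of ranges is Corollary 2 of \cite{Ju18}. The identity
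$\mathcal{L}(CS)=\mathcal{L}(V)$ is a geometric form of the beta integral in Lemma
2.8 of \cite{MPS10}.
\end{rem}

\subsection{Describing $\M^{G}$ by means of $\A_{1}$}

The transformations denoted by $\Up^{0}$ and $\Up_{-2,2}$ in \cite{MPS10} have
dilation measures $\e^{-u}\dd u$ and $2u\e^{-u^{2}}\dd u$. They are therefore
$\Up_{R^{2}}$ and $\Up_{R}$. The set $\M^{B}$ of L\'evy measures of the
Goldie--Steutel--Bondesson class is defined like $\M^{G}$, with $g_{\xi}(r)$ in place
of $g_{\xi}(r^{2})$.

\begin{thm}
On $\M^{1}$ we have $\A_{1}\Up^{0}=\Up_{-2,2}\A_{1}$, and this map is a bijection
onto $\M^{G}$. Moreover, $\A_{1}$ maps $\M^{B}\cap\M^{1}$ bijectively onto $\M^{G}$.
\end{thm}

\begin{proof}
Let $\rho\in\M^{1}$. By \eqref{ups},
$(\Up_{R^{2}}\rho)^{(1/2)}=\Up_{R}(\rho^{(1/2)})$. Hence \eqref{factor} and
\eqref{ident} give
\[
\A_{1}(\Up^{0}\rho)=\Up_{N}(\rho^{(1/2)})=\Up_{-2,2}(\A_{1}(\rho)).
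\]
The middle expression defines a bijection from $\M^{1}$ onto $\M^{G}$, by
Propositions \ref{inj} and \ref{range}. Next, $\Up^{0}(\M^{1})=\M^{B}\cap\M^{1}$, by
Proposition \ref{range} with $\beta=1$ and Lemma \ref{basic}(b) with $k=1$. Since
$\A_{1}$ is one-to-one, the last assertion follows.
\end{proof}

\section{Examples}

Point masses suffice for the two negative results of \cite{MPS10}. Fix
$\xi\in\mathbb{S}$.

\begin{ex}
\emph{The inclusion in Theorem \ref{jurek} is proper.} A L\'evy measure with
nonincreasing radial densities gives at least as much mass to $\{0<|x|\leq1/2\}$ as
to $\{1/2<|x|\leq1\}$. For $\A_{2}(\delta_{\xi})=\mathcal{L}(C\xi)$ these masses are
$1/3$ and $2/3$.
\end{ex}

\begin{ex}
\emph{Unlike $\A_2$, the map $\A_{1}$ has no dilation measure.} Suppose that
$\A_{1}(\nu)(B)=\int\nu(u^{-1}B)\tau(\dd u)$ for all $\nu\in\M^{1}$. Taking
$\nu=\delta_{\xi}$ gives $\tau=\mathcal{L}(C)$. Taking $\nu=\delta_{4\xi}$ then gives
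$\A_{1}(\delta_{4\xi})=\mathcal{L}(4C\xi)$. But
$\A_{1}(\delta_{4\xi})=\mathcal{L}(2C\xi)$ by \eqref{ident}, a contradiction.
\end{ex}

\end{document}
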